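\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\WW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theoremS}{Theorem S}
\newtheorem*{questionone}{Question 1}

\begin{document}

\title{Compact quasinilpotent operators with minimal spectral radius algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shkarin proved that there is a compact quasinilpotent operator $T$ on
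Hilbert space for which $XT=\lambda TX$ has no non-zero solution $X$
unless $\lambda=1$. We replace this equation by an inequality. Given
any positive sequence $(a_n)$, every separable infinite dimensional
Banach space carries an injective nuclear quasinilpotent operator $T$
with dense range such that each $X$ satisfying
$\|T^nXx\|\le a_n\|T^nx\|$ for all $n$ and $x$ is a strong limit of
polynomials in $T$. The same holds for each $X$ in the spectral radius
algebra of $T$, which therefore equals the commutant. On Hilbert space
the singular values of $T$ can be prescribed arbitrarily. On any space
with a Schauder basis, a typical compact quasinilpotent operator has
the same rigidity.
\end{abstract}

\section{Introduction}

Throughout, $\B$ is an infinite dimensional complex Banach space and
$\HH$ is a separable infinite dimensional complex Hilbert space. We
write $L(\B)$ for the bounded operators on $\B$ and $\Omega(\B)$ for
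the norm closed subset of compact quasinilpotent operators. The
commutant of $T$ is $\{T\}'$, and $\WW(T)$ is the closure of the
polynomials in $T$ in the strong operator topology. The set $\Sigma(T)$
of {\it extended eigenvalues} of $T$ consists of those $\lambda\in\C$
for which $XT=\lambda TX$ has a non-zero solution $X\in L(\B)$.
Answering two questions of Biswas, Lambert and Petrovic \cite{blp},
Shkarin \cite{sh} proved the following.

\begin{theoremS}
There is $T\in\Omega(\HH)$ with $\Sigma(T)=\{1\}$. Such operators form
a residual subset of $\Omega(\HH)$.
\end{theoremS}

Extended eigenvalues are the basic source of non-commuting elements in
two algebras which arise in the theory of invariant subspaces. Let
$r(T)$ be the spectral radius of $T$, and for $m=1,2,\dots$ put
$$
\|x\|_{T,m}=\Bigl(\sum_{k=0}^\infty d_m^{2k}\|T^kx\|^2\Bigr)^{1/2},
\qquad d_m=\frac m{1+m\,r(T)}.
$$
Thus $d_m=m$ when $T$ is quasinilpotent. The {\it spectral radius
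algebra} of Lambert and Petrovic \cite{lp} is
$$
\RR(T)=\{X\in L(\B):\ \exists\,C\ \ \forall\,m,x\quad
\|Xx\|_{T,m}\le C\|x\|_{T,m}\}.
$$
For a sequence $a=(a_n)_{n\ge1}$ of positive numbers, let
$$
\DD_a(T)=\{X\in L(\B):\ \exists\,C\ \ \forall\,n,x\quad
\|T^nXx\|\le Ca_n\|T^nx\|\}.
$$
For constant $a$ this is the {\it Deddens algebra} of $T$, see
\cite{ded,lac}. Both algebras contain every $X$ with $TX=\mu XT$ and
$|\mu|\le1$. In particular, they contain $\{T\}'$ and $\WW(T)$.

Lambert and Petrovic showed that $\RR(T)$ has a non-trivial invariant
subspace if $T\in L(\HH)$ is compact and non-zero. This goes beyond
Lomonosov's hyperinvariant subspace theorem only when
$\RR(T)\ne\{T\}'$, which leads to the following problem.

\begin{questionone}
Is $\RR(T)$ strictly larger than $\{T\}'$ for every non-zero compact
operator $T$?
\end{questionone}

Strictness of this inclusion is studied in \cite{lp,fm}. It has been
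established in finite dimensions \cite{blpw}, for $C_0$ contractions
\cite{p2}, and for a class of compact quasinilpotent operators
\cite{p1}. Theorem~S shows that extended eigenvalues alone cannot give
a positive answer, but it does not decide Question~1, and I know of no
earlier counterexample. We prove that the answer is negative, and that
$\RR(T)$ and $\DD_a(T)$ can both be as small as possible, however fast
$a$ grows.

Increasing $a$ only enlarges $\DD_a(T)$, so from now on we fix an
arbitrary sequence $a$ with $a_n\ge n!$. We call a quasinilpotent
operator $T$ {\it rigid} if it is injective, has dense range, and every
$X\in L(\B)$ such that
\begin{equation}\label{cond}
X\in\RR(T)\cup\DD_a(T)\qquad\text{or}\qquad
X^*\in\RR(T^*)\cup\DD_a(T^*)
\end{equation}
is the strong limit of a sequence of polynomials in $T$. For a rigid
operator,
$$
\RR(T)=\DD_a(T)=\{T\}'=\WW(T).
$$
Also $\Sigma(T)=\{1\}$. Indeed, let $XT=\lambda TX$ with $X\neq0$. Then
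$\lambda\ne0$, since $T$ has dense range, and
$T^nX=\lambda^{-n}XT^n$. Hence $X\in\DD_a(T)=\{T\}'$ and $\lambda=1$.

Let $s_k(T)=\inf\{\|T-F\|:\rank F<k\}$ be the approximation numbers of
$T$. For compact operators on $\HH$ these are the singular values.

\begin{theorem}\label{main}
Let $\B$ be separable, and let $s_1\ge s_2\ge\dots$ be positive numbers
tending to zero.
\begin{itemize}
\item[\rm(a)] There is a rigid $T\in\Omega(\B)$ with $s_k(T)\le s_k$
for all $k$. In particular, $T$ can be chosen nuclear.
\item[\rm(b)] There is a rigid $T\in\Omega(\HH)$ with $s_k(T)=s_k$ for
all $k$.
\item[\rm(c)] Suppose that $\B$ has a Schauder basis or, more
generally, has the approximation property and an infinite dimensional
complemented subspace with a Schauder basis. Then the rigid operators
are residual in $\Omega(\B)$.
\end{itemize}
\end{theorem}

A compact operator with dense range exists only on a separable space,
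so (a) covers every space on which the statement can hold. As a
by-product it answers \cite[Question~4.3]{sh}. By (b), no condition on
the singular values of an injective compact operator forces a positive
answer to Question~1.

Theorem~S concerns the linear relations $w-\lambda z$ between left and
right multiplication by $T$. Rigidity deals with all analytic relations
at once.

\begin{theorem}\label{eq}
Let $T$ be rigid, and let $\Phi(z,w)=\sum c_{ij}z^iw^j$ be a non-zero
holomorphic germ at $0\in\C^2$. If $X\in L(\B)$ and
$\sum c_{ij}T^iXT^j=0$, then $X\in\WW(T)$. Moreover, $X=0$ unless
$\Phi(z,z)\equiv0$.
\end{theorem}

For example, taking $\Phi(z,w)=\varphi(w)-\lambda\varphi(z)$ gives
$\Sigma(\varphi(T))=\{1\}$ for every non-zero holomorphic germ
$\varphi$ at $0$. We also settle Question~1 on non-separable spaces.

\begin{theorem}\label{nonsep}
There is a non-zero compact $T\in L(\B)$ with $\RR(T)=\{T\}'$ if and
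only if some countable subset of $\B^*$ separates the points of $\B$.
In that case there is $T\in\Omega(\B)$ for which
$\RR(T)=\DD_a(T)=\{T\}'$ and this algebra is commutative.
\end{theorem}

The idea of using Baire category in $\Omega(\B)$ is taken from
\cite{sh}. There, density comes from Apostol's theorem on similarity
orbits in Hilbert space \cite{apo}. We use successive finite rank
perturbations of a nilpotent operator instead. Each perturbation forces
the operators in (\ref{cond}) almost to satisfy one linear relation
which all polynomials in $T$ satisfy. Finitely many such relations make
them close to polynomials.

These perturbations are constructed in Section~2. The three theorems
are proved in Section~3, and Section~4 discusses their sharpness.

\section{Auxiliary results}

For $u\in\B$ and $f\in\B^*$, let $u\otimes f$ be the operator
$x\mapsto f(x)u$. For quasinilpotent $T$, let $\KK(T)$ be the set of
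$X$ with $\|X\|\le1$ which satisfy the definition of $\RR(T)$ or that
of $\DD_a(T)$ with $C=1$. Put
$\KK_*(T)=\{X\in L(\B):X^*\in\KK(T^*)\}$. Every $X$ satisfying
(\ref{cond}) has a positive multiple in $\KK(T)\cup\KK_*(T)$.

Let $N$ be nilpotent. We say that a pair $(u,f)\in\B\times\B^*$ is
\begin{itemize}
\item {\it $N$-null} if $f(N^ku)=0$ for all $k\ge0$;
\item {\it left separated} by $N$ if $N^nu=0$ and $f\in\ran N^{*n}$ for
some $n\ge1$;
\item {\it right separated} by $N$ if $N^{*n}f=0$ and $u\in\ran N^n$
for some $n\ge1$.
\end{itemize}

\begin{lemma}\label{stab}
If $(u,f)$ is left separated by a nilpotent operator $N$, then
$$
\sup\{|f(Xu)|:X\in\KK(T)\}\to0
$$
as $T\to N$ in norm through quasinilpotent operators. If $(u,f)$ is
right separated by $N$, the same holds with $\KK_*(T)$ in place of
$\KK(T)$.
\end{lemma}

\begin{proof}
Let $N^nu=0$ and $f=N^{*n}g$. For $X\in\KK(T)$ and every $m$ we have
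$\|T^nXu\|\le m^{-n}\|Xu\|_{T,m}$. Therefore
$$
|f(Xu)|\le\|g\|\Bigl(\|N^n-T^n\|\|u\|+
\max\bigl\{a_n\|T^nu\|,\ m^{-n}\|u\|_{T,m}\bigr\}\Bigr).
$$
Fix $m$, and choose $d$ with $N^d=0$. For $T$ near $N$ we have
$\|T^d\|\le(2m)^{-d}$, so the series defining $\|u\|_{T,m}$ converges
uniformly in $T$. Thus $\|u\|_{T,m}\to\|u\|_{N,m}$, and the upper limit
of our supremum is at most
$$
\|g\|\,m^{-n}\Bigl(\sum_{k<n}m^{2k}\|N^ku\|^2\Bigr)^{1/2}.
$$
This tends to zero as $m\to\infty$. If $(u,f)$ is right separated by
$N$, then $(f,u)\in\B^*\times\B^{**}$ is left separated by $N^*$, and
the first assertion applies.
\end{proof}

Call $N$ {\it doubled} if $N^d=0$ and $\rank N^{d-1}\ge2$ for some $d$.
Doubled matrices are reflexive, by a theorem of Deddens and Fillmore
\cite{df}. We need the following dual form of this fact.

\begin{lemma}\label{refl}
Let $N^d=0$ and $\rank N^{d-1}\ge2$. There is a bounded linear map
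$X\mapsto p_X$ from $L(\B)$ to the polynomials of degree less than $d$
with the following property. For each $u\in\B$ and $f\in\B^*$ there are
finitely many $N$-null pairs $(u_i,f_i)$ such that
$$
f\bigl((X-p_X(N))u\bigr)=\sum_if_i(Xu_i)\qquad\text{for all }X\in L(\B).
$$
\end{lemma}

\begin{proof}
The ring $\Lambda=\C[z]/(z^d)$ acts on $\B$ through $N$ and on $\B^*$
through $N^*$. The form
$$
[u,f]=\sum_{k=0}^{d-1}f(N^ku)\,z^{d-1-k}\in\Lambda
$$
is $\Lambda$-bilinear, and it vanishes exactly on the $N$-null pairs.
Choose $v_1,v_2\in\B$ and $g_1,g_2\in\B^*$ with
$g_j(N^{d-1}v_i)=\delta_{ij}$. The matrix $([v_i,g_j])$ is then
invertible over $\Lambda$. Replacing the $v_i$ by $\Lambda$-linear
combinations, we may assume that $[v_i,g_j]=\delta_{ij}$.

Let $\omega(u,f)$ be the functional $X\mapsto f(Xu)$ on $L(\B)$. Write
$\equiv$ for equality modulo finite sums of such functionals given by
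$N$-null pairs. For $i=1,2$,
\begin{equation}\label{move}
[u,g_i]=[v_i,f]=0\quad\Longrightarrow\quad
\omega(u,f)\equiv\omega([u,f]v_i,g_i).
\end{equation}
Indeed, with $r=[u,f]$, the pairs $(u+rv_i,f-g_i)$, $(u,g_i)$ and
$(rv_i,f)$ are all $N$-null, and it suffices to expand
$\omega(u+rv_i,f-g_i)$.

For arbitrary $u$ and $f$, write $u=u'+u''$ and $f=f'+f''$, where
$u''=[u,g_1]v_1$ and $f''=[v_1,f]g_1$. The pairs $(u',f'')$ and
$(u'',f')$ are $N$-null. Apply (\ref{move}) with $i=1$ to $(u',f')$.
Apply it with $i=2$ to $(u'',f'')$, and then with $i=1$ to the
resulting pair. Adding, we obtain
$\omega(u,f)\equiv\omega([u,f]v_1,g_1)$. The value of the last
functional at $X$ is $f(p_X(N)u)$, where
$p_X(z)=\sum_{k<d}g_1(XN^{d-1-k}v_1)z^k$.
\end{proof}

We call a non-empty set $\NN$ of compact nilpotent operators on $\B$
{\it flexible} if it has the following two properties.
\begin{itemize}
\item[(F1)] The doubled operators in $\NN$ are dense in $\NN$.
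\item[(F2)] Let $N\in\NN$, let $\Pi$ be a finite set of $N$-null pairs,
and let $(u,f)\in\Pi$. Then every neighbourhood of $N$ contains
$N',N''\in\NN$ such that all pairs in $\Pi$ are $N'$-null and
$N''$-null, while $(u,f)$ is left separated by $N'$ and right separated
by $N''$.
\end{itemize}
The norm closure $\overline\NN$ is a complete metric space contained in
$\Omega(\B)$.

\begin{proposition}\label{dense}
Let $\NN$ be flexible, and let $\eps>0$, $u\in\B$, $f\in\B^*$. Each of
the following conditions holds for all $T$ in a dense open subset of
$\overline\NN$.
\begin{itemize}
\item[\rm(i)] $\dist(u,\ran T)<\eps$.
\item[\rm(ii)] $\dist(f,\ran T^*)<\eps$.
\item[\rm(iii)] For every $X\in\KK(T)\cup\KK_*(T)$ there is a
polynomial $p$ with $\|p(T)\|\le5$ and $\|T(X-p(T))T\|<\eps$.
\end{itemize}
\end{proposition}

\begin{proof}
Conditions (i) and (ii) are open. They are dense by (F2), applied to
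the pairs $(u,0)$ and $(0,f)$.

Let $U\subseteq\overline\NN$ be open and non-empty. We find a non-empty
open subset of $U$ on which (iii) holds. Choose a doubled
$N\in U\cap\NN$, take $p_X$ from Lemma~\ref{refl}, and put
$Z_X=X-p_X(N)$. For $\|X\|\le1$, the degrees and coefficients of the
$p_X$ are bounded, and so are the norms $\|Z_X\|$. Shrinking $U$ around
$N$, we may assume that
\begin{equation}\label{near}
\|p_X(T)-p_X(N)\|\le1,\qquad \|T(X-p_X(T))T-NZ_XN\|<\eps/2
\end{equation}
whenever $T\in U$ and $\|X\|\le1$.

There are finitely many pairs $(x_j,g_j)\in\B\times\B^*$ and a number
$\eta\in(0,1)$ such that, for $\|X\|\le1$,
\begin{equation}\label{test}
\max_j|g_j(Z_Xx_j)|<\eta\quad\Longrightarrow\quad
\|NZ_XN\|<\eps/2\ \text{ and }\ \|p_X(N)\|\le4.
\end{equation}
For the first conclusion, take all pairs formed from sufficiently fine
finite nets in the images of the unit balls under the compact operators
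$N$ and $N^*$. For the second, use that the polynomials in $N$ form a
finite dimensional space. We can therefore add finitely many pairs of
unit vectors and unit functionals such that
$\|p(N)\|\le2\max|g_j(p(N)x_j)|$ for all $p$, the maximum being over
the added pairs. On these pairs $|g_j(p_X(N)x_j)|\le1+\eta<2$.

By Lemma~\ref{refl}, there are a finite set $\Pi$ of $N$-null pairs and
$\delta>0$ such that the hypothesis of (\ref{test}) holds as soon as
\begin{equation}\label{small}
|g(Xv)|<\delta\qquad\text{for all }(v,g)\in\Pi.
\end{equation}
We treat each pair of $\Pi$ twice, once on the left and once on the
right. Start with $N_0=N$ and $U_0=U$. Suppose that $U_l$ is open, that
$N_l\in U_l\cap\NN$, and that all pairs in $\Pi$ are $N_l$-null. By
(F2), choose $N_{l+1}\in U_l\cap\NN$ for which all these pairs are
still null and which separates the next pair $(v,g)$ on the required
side. Lemma~\ref{stab} gives an open neighbourhood
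$U_{l+1}\subseteq U_l$ of $N_{l+1}$ such that $|g(Xv)|<\delta$ for all
$T\in U_{l+1}$ and all $X\in\KK(T)$, respectively all $X\in\KK_*(T)$.

After $2|\Pi|$ steps we have a non-empty open subset of $U$ on which
(\ref{small}) holds for every $X\in\KK(T)\cup\KK_*(T)$. There,
(\ref{near}) and (\ref{test}) give (iii) with $p=p_X$.
\end{proof}

We now exhibit flexible sets. Let $\NN_\infty$ be the set of all
nilpotent operators of finite rank on $\B$. For $s=(s_k)$ as in
Theorem~\ref{main}, let $\NN_s$ consist of those $N\in\NN_\infty$ with
$s_k(N)<s_k$ for all $k$.

\begin{lemma}\label{flex}
The sets $\NN_\infty$ and $\NN_s$ are flexible.
\end{lemma}

\begin{proof}
Both sets contain $0$. Let $N$ belong to one of them, and let $N^n=0$
with $n\ge2$. Let $\Pi=\{(u_i,f_i)\}$ be a finite set of $N$-null
pairs, and let $(u,f)\in\Pi$. Write $\B=E\oplus Z$, where $E$ is finite
dimensional and contains $\ran N$ and all $u_i$, and $Z$ is a closed
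subspace of $\ker N\cap\bigcap_i\ker f_i$. Choose linearly independent
$x_1,\dots,x_n,y_1,\dots,y_n\in Z$, with biorthogonal functionals
$x_j^*,y_j^*\in\B^*$ vanishing on $E$. For $t>0$ put $N_t=N+tA$, where
$$
A=u\otimes x_1^*+\sum_{j=1}^{n-1}x_j\otimes x_{j+1}^*
+y_1\otimes f+\sum_{j=1}^{n-1}y_{j+1}\otimes y_j^*.
$$

The range of $N_t$ lies in $\spn\{y_j\}\oplus E\oplus\spn\{x_j\}$. On
this space $N_t$ is block upper triangular with nilpotent diagonal
blocks, the middle one being $N|_E$. Thus $N_t\in\NN_\infty$. Also
$N_t^ku_i-N^ku_i\in\spn\{y_j\}$, so all pairs in $\Pi$ are $N_t$-null.
The ranks of the $N_t$ are bounded and each $s_k(\cdot)$ is continuous.
Hence $N\in\NN_s$ implies $N_t\in\NN_s$ for small $t$.

Since $(u,f)$ is $N$-null, $AN^ku=0$ and $A^*N^{*k}f=0$ for all
$k\ge0$. Consequently $N_t^nu=0$ and $N_t^{*n}f=0$. On the other hand,
$$
N_t^nx_n=t^nu,\qquad N_t^{*n}y_n^*=t^nf.
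$$
So $N_t$ separates $(u,f)$ on both sides, which proves (F2). For
$(u,f)=(0,0)$ the same construction gives $N_t^n=0$ and
$\rank N_t^{n-1}\ge2$, which proves (F1).
\end{proof}

\begin{lemma}\label{exact}
The set $\NN_s^{=}$ of nilpotent $T\in L(\HH)$ with $s_k(T)=s_k$ for
all $k$ is flexible.
\end{lemma}

\begin{proof}
In this proof functionals are identified with vectors, and $*$ is the
Hilbert space adjoint. We first show how to raise singular values.

Let $N\in\NN_s$ have rank $\rho$, and let $F$ be a finite dimensional
subspace containing $\ran N$ and $\ran N^*$. Take an orthonormal basis
$w_1,\dots,w_\rho$ of $\ran N^*$ with $N^*Nw_k=s_k(N)^2w_k$. Choose an
orthonormal system $\{w_k:k>\rho\}\cup\{h_k:k\ge1\}$ in $F^\perp$, and
put
$$
Rx=\sum_{k\ge1}\bigl(s_k^2-s_k(N)^2\bigr)^{1/2}\langle x,w_k\rangle h_k,
\qquad \widehat N=N+R.
$$
Then $NR=N^*R=R^2=0$. Hence, for $j\ge1$,
\begin{equation}\label{hat}
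\widehat N^j=N^j+RN^{j-1},\qquad
\widehat N^*\widehat N=\sum_ks_k^2\langle\,\cdot\,,w_k\rangle w_k.
\end{equation}
Thus $\widehat N\in\NN_s^{=}$, and in particular this set is non-empty.
For every $T\in\NN_s^{=}$ we have $\|R\|^2\le2s_1\|N-T\|$. So
$\widehat N$ is close to $T$ whenever $N$ is, whatever the choice of
$F$.

The range of $R$ is orthogonal to $F$, and $R$ vanishes on
$F\cap\ker N$. By (\ref{hat}) this has three consequences. First,
$\widehat N^{*j}g=N^{*j}g$ for $g\in F$. Second, if $u\in F$ and
$N^nu=0$, then $\widehat N^nu=0$. Third, if $N^d=0$ with $d\ge2$, then
$\widehat N^d=0$ and $\rank\widehat N^{d-1}\ge\rank N^{d-1}$.
Therefore, when $F$ is large enough, passing from $N\ne0$ to
$\widehat N$ preserves a given finite set of null pairs, left
separation of a given pair, and the property of being doubled.

Now let $T\in\NN_s^{=}$, and let $(u_i,f_i)$ be finitely many $T$-null
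pairs. Since $T$ is compact and nilpotent, there is a finite
dimensional $T$-invariant subspace containing the $u_i$ whose
orthogonal projection $P$ makes $\|T-TP\|$ as small as we wish. For
small $\delta>0$, the operator $(1-\delta)TP$ lies in $\NN_s$, is close
to $T$, and keeps all the pairs null. Apply Lemma~\ref{flex} to it, and
then raise the singular values as above. This proves (F1) and the left
half of (F2). For the right half, apply the left half to $T^*$ and the
pairs $(f_i,u_i)$, and take adjoints.
\end{proof}

The last auxiliary result is needed only for Theorem~\ref{main}(c), and
is classical for Hilbert space. Its proof combines the rank one pole
assignment formula of control theory with the extremal argument behind
Lozanovskii's factorization theorem \cite{loz}.

\begin{proposition}\label{basis}
If $\B$ is as in Theorem~{\rm\ref{main}(c)}, then $\NN_\infty$ is dense
in $\Omega(\B)$.
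\end{proposition}

\begin{proof}
Let $(e_j)$ be a normalized basis of the range of a bounded projection
$P$. Let $e_j^*\in\B^*$ be the coordinate functionals composed with
$P$, and put $P_l=\sum_{j\le l}e_j\otimes e_j^*$ and
$\kappa=\sup_l\|P_l\|$. Summation by parts gives
\begin{equation}\label{abel}
\Bigl\|\sum_{j=1}^Lc_j\,e_{l+j}\otimes e_{l+j}^*\Bigr\|\le2\kappa V(c),
\qquad V(c)=|c_L|+\sum_{j<L}|c_{j+1}-c_j|.
\end{equation}
Both $\Omega(\B)$ and $\NN_\infty$ are invariant under multiplication
by scalars. So it suffices to prove that
$\dist(T,\NN_\infty)\le50\kappa+1$ for every $T\in\Omega(\B)$.

By the approximation property and upper semicontinuity of the spectrum,
there is a finite rank $F\neq0$ with $\|T-F\|<1$ and $r(F)<1/2$.
Replacing $F$ by $(I-P+P_l)F$ with $l$ large, we may assume that its
range lies in a subspace $E_0$ of finite dimension $n\ge1$ on which all
$e_j^*$ with $j>l$ vanish. After another small perturbation with range
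in $E_0$, the operator $F|_{E_0}$ has distinct eigenvalues
$\lambda_1,\dots,\lambda_n$, of modulus less than $1/2$, with unit
eigenvectors $v_1,\dots,v_n$. We discard $e_1,\dots,e_l$ and renumber
the remaining basis vectors. Below, $L\to\infty$ and $M=n+L$, and the
implied constants do not depend on $L$.

\smallskip
{\it Step 1: adding eigenvalues near the unit circle.}
Let $q$ be the monic polynomial of degree $n$ with
$q(\lambda_i)=\lambda_i^M$, and put $\chi(w)=w^M-q(w)$. As
$L\to\infty$, $q$ tends to $\prod_i(w-\lambda_i)$. For large $L$,
therefore, $h(w)=\log(q(w)/w^n)$ with $h(\infty)=0$ is holomorphic in
$|w|>1/2$, and $h,h',h''$ are $O(1)$ on $|w|\ge3/4$.

Let $\zeta_j=e^{2\pi ij/L}$ for $1\le j\le L$. The map
$w\mapsto\zeta_je^{h(w)/L}$ is a contraction of the disc
$|w-\zeta_j|\le1/4$ into itself. Let $\mu_j$ be its fixed point. Then
$\chi(\mu_j)=0$, and the $\mu_j$ are distinct because $\mu_j$
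determines $\zeta_j$. The fixed point equation gives first
$\mu_j=\zeta_j+O(L^{-1})$, and then
$\mu_{j+1}-\mu_j=\zeta_{j+1}-\zeta_j+O(L^{-2})$. Thus
$V(\mu)\le1+2\pi+o(1)$.

The $\lambda_i$ and $\mu_j$ are all the $M$ zeros of $\chi$, so
\begin{equation}\label{frac}
\frac{w^M}{\chi(w)}=1+\sum_{i=1}^n\frac{\alpha_i}{w-\lambda_i}
+\sum_{j=1}^L\frac{\beta_j}{w-\mu_j},
\end{equation}
where
$$
\alpha_i=\frac{\lambda_i^M}{M\lambda_i^{M-1}-q'(\lambda_i)}=O(2^{-L}),
\qquad \beta_j=\frac{\mu_j}{L-\mu_jh'(\mu_j)}.
$$
We have $L\beta_j=\mu_j+\gamma(\mu_j)$ with
$\gamma(w)=w^2h'(w)/(L-wh'(w))$. Both $\gamma$ and $\gamma'$ are
$O(L^{-1})$ near the unit circle. Hence $V(\mu)<8$ and $V(L\beta)<8$
for large $L$.

Put $G=F+\sum_{j\le L}\mu_je_j\otimes e_j^*$ and
$E=E_0\oplus\spn\{e_1,\dots,e_L\}$. Then $\ran G\subseteq E$, and
$\|G-F\|\le16\kappa$ by (\ref{abel}). The operator $G|_E$ has
characteristic polynomial $\chi$. Its eigenvectors are the $v_i$ and
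the vectors $e_j+z_j$, where $z_j=(\mu_j-F|_{E_0})^{-1}Fe_j=O(1)$. The
dual basis of $E^*$ consists of functionals $v_i^*$ and the
restrictions of the $e_j^*$. The projection
$I-\sum_j(e_j+z_j)\otimes e_j^*$ of $E$ onto $E_0$ has norm $O(L)$, so
$\|v_i^*\|=O(L)$.

\smallskip
{\it Step 2: moving all eigenvalues to zero.}
Let $y_0$ maximize $\prod_{j\le L}|e_j^*(y)|$ on the unit ball of $E$,
and put $\psi=L^{-1}\sum_je_j^*/e_j^*(y_0)\in E^*$. For $x$ in that
ball, differentiating $\sum_j\log|e_j^*(y_0+t(x-y_0))|$ at $t=0$ gives
${\rm Re}\,\psi(x)\le1$. Thus $\|\psi\|\le1$.

Choose unimodular numbers $\theta_i$ so that
$y=y_0+n^{-1}\sum_i\theta_iv_i$ satisfies $|v_i^*(y)|\ge1/n$ for all
$i$. Then $\|y\|\le2$ and $e_j^*(y)=e_j^*(y_0)$. Define
$$
\varphi=\sum_{i=1}^n\frac{\alpha_i}{v_i^*(y)}\,v_i^*
+\sum_{j=1}^L\frac{\beta_j}{e_j^*(y)}\,e_j^*\in E^*.
$$
The first sum is $O(L2^{-L})$. The second is
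$\psi\circ\sum_jL\beta_j\,e_j\otimes e_j^*$, which has norm at most
$16\kappa$ by (\ref{abel}). For large $L$ we can therefore extend
$\varphi$ to $\B$ with norm at most $17\kappa$.

The operator $N=G-y\otimes\varphi$ has range in $E$, and
$\|N-F\|\le50\kappa$. By (\ref{frac}),
$$
\det(w-N|_E)=\chi(w)\bigl(1+\varphi((w-G|_E)^{-1}y)\bigr)=w^M.
$$
Hence $N\in\NN_\infty$.
\end{proof}

\section{Proofs of Theorems~\ref{main}--\ref{nonsep}}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\NN$ be a flexible set of operators on the separable space $\B$.
We show that the rigid operators are residual in $\overline\NN$. Choose
a dense sequence $(u_j)$ in $\B$ and a sequence $(f_j)$ in $\B^*$ which
separates points. By Proposition~\ref{dense} and Baire's theorem, a
residual set of $T\in\overline\NN$ satisfies (i), (ii) and (iii) for
all $u=u_j$, all $f=f_j$ and all $\eps=1/k$. Fix such a $T$. It has
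dense range by (i) and is injective by (ii).

Let $X$ satisfy (\ref{cond}). After scaling,
$X\in\KK(T)\cup\KK_*(T)$. By (iii) there are polynomials $p_k$ with
\begin{equation}\label{approx}
\|p_k(T)\|\le5,\qquad \|TXT-T^2p_k(T)\|\to0.
\end{equation}
So $TXT$ commutes with $T$, that is, $T(TX-XT)T=0$. Since $T$ is
injective with dense range, $TX=XT$. Now (\ref{approx}) shows that
$p_k(T)x\to Xx$ for $x$ in the dense subspace $\ran T^2$. By
boundedness this holds for all $x\in\B$. Thus $T$ is rigid.

For (a), take $\NN=\NN_s$ and use Lemma~\ref{flex}. If
$\sum s_k<\infty$, then $T$ is nuclear, as is every operator with
summable approximation numbers \cite[Section~2.3]{pie}. For (b), take
$\NN=\NN_s^{=}$ and use Lemma~\ref{exact}. In both cases the condition
on $s_k(T)$ holds on $\overline\NN$ by continuity. For (c), take
$\NN=\NN_\infty$ and use Lemma~\ref{flex} and Proposition~\ref{basis}.
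\end{proof}

\begin{proof}[Proof of Theorem~\ref{eq}]
Write $\Phi[X]=\sum c_{ij}T^iXT^j$. Left and right multiplication by
$T$ are commuting quasinilpotent operators on $L(\B)$. So the series
converges for every germ, and $(\Phi\Psi)[X]=\Phi[\Psi[X]]$. In
particular, units of the ring of germs act invertibly. Call $\Phi$
{\it good} if $\Phi[X]=0$ implies $XT=TX$.

Suppose that $\Phi$ vanishes to order exactly $k\ge1$ at the origin and
that $c_{k0}\ne0$. By the Weierstrass preparation theorem, $\Phi$ is a
unit times
$$
z^k-\sum_{j=1}^kz^{k-j}w^jb_j(w)
$$
with holomorphic germs $b_j$; the factors $w^j$ are present because the
order is $k$. Let $\Phi[X]=0$ and put $Y=XT^k$. Then
$$
T^nY=\sum_{j=1}^kT^{n-j}\,Y\,T^jb_j(T)\qquad(n\ge k).
$$
Put $M=1+\sum_j\|b_j(T)\|$ and $C=\max_{0\le n<k}\|T^nXT^{k-n}\|$. The
inequality
$$
\|T^nYx\|\le CM^n\|T^nx\|\qquad(x\in\B)
$$
is clear for $0\le n<k$, and follows for all $n$ by induction from the
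recurrence. Since $M^n\le e^Ma_n$, we get $Y\in\DD_a(T)$. So $XT^k$
commutes with $T$, and hence so does $X$, because $T$ has dense range.

If instead $c_{0k}\ne0$, the same estimate applied to the adjoint
equation gives $(T^kX)^*\in\DD_a(T^*)$. Then $T^kX$ commutes with $T$,
and so does $X$ by injectivity. In both cases $\Phi$ is good.

In particular, $(z-w)^2$ is good. So is every irreducible germ, since
its lowest homogeneous part is a power of a linear form
\cite[Chapter~2]{cas}. A product of good germs is good. Indeed, let
$(\Phi\Psi)[X]=0$ with $\Phi,\Psi$ good. Then $\Psi[X]$ commutes with
$T$, so $\Psi[TX-XT]=0$. Hence $TX-XT$ commutes with $T$. This says
that $(z-w)^2[X]=0$, and so $XT=TX$.

Every non-zero germ is a unit or a product of irreducible germs, so it
is good. Thus $\Phi[X]=0$ implies $X\in\{T\}'=\WW(T)$. Finally, if
$\Phi(z,z)=z^l\varphi(z)$ with $\varphi(0)\ne0$, then
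$0=\Phi[X]=T^l\varphi(T)X$, and $X=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonsep}]
Let $T\ne0$ be compact with $\RR(T)=\{T\}'$. If $Tu=0$ with $u\ne0$,
then $u\otimes f\in\RR(T)$ for every $f\in\B^*$, and this operator does
not commute with $T$ when $T^*f\ne0$. So $T$ is injective. Its range is
separable, so its points are separated by a sequence $(g_j)$ in $\B^*$.
The functionals $T^*g_j$ then separate the points of $\B$.

Conversely, let $(f_j)$ separate the points of $\B$. We claim that, for
each $\eps>0$, the following holds on a dense open subset of
$\overline{\NN_\infty}$:
\begin{equation}\label{norming}
\text{if $\|x\|\le1$, there is $v\in\B$ with $\|Tv\|\le2$ and
$\|T(x-Tv)\|<\eps$.}
\end{equation}
Let $T_0\in\overline{\NN_\infty}$. By compactness of $T_0$, there are
$u_1,\dots,u_r$ in the unit ball such that
$\min_i\|T(x-u_i)\|<\eps/2$ for all $\|x\|\le1$ and all $T$ near $T_0$.
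By Proposition~\ref{dense}(i), for any $\delta>0$ there is a dense open
set of $T$ with $\dist(u_i,\ran T)<\delta$ for all $i$. If $\delta$ is
small, (\ref{norming}) holds for all $T$ in this set which are near
$T_0$. This proves the claim.

By Baire's theorem, choose $T\in\overline{\NN_\infty}$ satisfying
(\ref{norming}) and conditions (ii), (iii) of Proposition~\ref{dense}
for all $f=f_j$ and all $\eps=1/k$. Then $T$ is injective. Let $X$
belong to $\RR(T)$ or to $\DD_a(T)$. The operator $Z=TX-XT$ belongs to
the same set. By (iii), $TXT$ is a norm limit of polynomials in $T$.
Hence $TZT=0$, and so $ZT=0$.

Let $\|x\|\le1$. By (\ref{norming}) there are vectors $x_k=x-Tv_k$ with
$\|x_k\|\le3$ and $Tx_k\to0$, and we have $Zx=Zx_k$. If
$Z\in\DD_a(T)$, then $\|TZx\|\le Ca_1\|Tx_k\|\to0$. If $Z\in\RR(T)$,
then for every $m$,
$$
m\|TZx\|\le C\limsup_k\|x_k\|_{T,m}
=C\limsup_k\bigl(\|x_k\|^2+m^2\|Tx_k\|_{T,m}^2\bigr)^{1/2}\le3C.
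$$
In both cases $TZx=0$. Thus $Z=0$, and $\RR(T)=\DD_a(T)=\{T\}'$.

If $X,Y\in\{T\}'$, then $T^2X$ and $T^2Y$ are norm limits of
polynomials in $T$. So $T^4(XY-YX)=0$, and $XY=YX$.
\end{proof}

\section{Concluding remarks}

If $T$ is rigid, every closed $T$-invariant subspace is invariant under
$\RR(T)$. So, for a typical $T\in\Omega(\HH)$, the theorems of
Aronszajn--Smith, of Lomonosov and of Lambert--Petrovic all concern the
same lattice of subspaces.

The next proposition shows that Theorem~\ref{main} is sharp in two
respects. The sequence $a$ has to be chosen before $T$, and strong
limits cannot be replaced by norm limits.

\begin{proposition}
Let $T\in\Omega(\HH)$ be injective with dense range. Then
$\DD_b(T)\ne\{T\}'$ for some positive sequence $b$, and $\{T\}'$ is not
separable in the operator norm.
\end{proposition}

\begin{proof}
The operator $T^*$ has dense range. By the abstract Mittag-Leffler
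theorem \cite{est}, $\bigcap_n\ran T^{*n}$ is dense. Take a non-zero
$f$ in this intersection, write $f=T^{*n}g_n$, and let $u\ne0$. Then
$u\otimes f\in\DD_b(T)$ with $b_n=\|T^nu\|\|g_n\|$. This operator does
not commute with $T$, since $T$ has no eigenvectors.

The polynomials in $T$ without constant term form an infinite
dimensional space. Choose in it operators $A_n$ of norm one whose
matrices, in a fixed orthonormal basis, have zero upper left
$n\times n$ corner. Then $A_n\to0$ weakly, so
$A_nT^2=T^2A_n=TA_nT\to0$ in norm. Hence $A_n\to0$ and $A_n^*\to0$
strongly. The $A_n$ are compact, so after passing to a subsequence
there are mutually orthogonal finite rank projections $Q_n$ with
$\sum_n\|A_n-Q_nA_nQ_n\|<1/4$. For each set $J$ of positive integers,
$\sum_{n\in J}A_n$ converges strongly to an element of $\{T\}'$.
Different sets $J$ give operators at distance at least $1/2$.
\end{proof}

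The proof of Theorem~\ref{main} shows that, on every separable $\B$,
the rigid operators are residual in the closure of the nilpotent
operators of finite rank. The hypothesis in part (c) was used only to
identify this closure with $\Omega(\B)$. We leave the following open.

\begin{question}
Are the rigid operators residual in $\Omega(\B)$ for every separable
infinite dimensional Banach space $\B$?
\end{question}

\begin{thebibliography}{99}

\bibitem{apo} C.~Apostol, Universal quasinilpotent operators,
{\it Rev. Roumaine Math. Pures Appl.} {\bf25} (1980), 135--138.

\bibitem{blp} A.~Biswas, A.~Lambert and S.~Petrovic, Extended
eigenvalues and the Volterra operator, {\it Glasgow Math. J.} {\bf44}
(2002), 521--534.

\bibitem{blpw} A.~Biswas, A.~Lambert, S.~Petrovic and B.~Weinstock, On
spectral radius algebras, {\it Oper. Matrices} {\bf2} (2008), 167--176.

\bibitem{cas} E.~Casas-Alvero, {\it Singularities of Plane Curves},
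Cambridge University Press, 2000.

\bibitem{ded} J.~A.~Deddens, Another description of nest algebras, in
{\it Hilbert Space Operators}, Lecture Notes in Math. {\bf693},
Springer, 1978, 77--86.

\bibitem{df} J.~A.~Deddens and P.~A.~Fillmore, Reflexive linear
transformations, {\it Linear Algebra Appl.} {\bf10} (1975), 89--93.

\bibitem{est} J.~Esterle, Mittag-Leffler methods in the theory of
Banach algebras and a new approach to Michael's problem,
{\it Contemp. Math.} {\bf32} (1984), 107--129.

\bibitem{fm} A.~Feintuch and A.~Markus, On operator algebras determined
by a sequence of operator norms, {\it J. Operator Theory} {\bf60}
(2008), 317--341.

\bibitem{lac} M.~Lacruz, Invariant subspaces and Deddens algebras,
{\it Expo. Math.} {\bf33} (2015), 116--120.

\bibitem{lp} A.~Lambert and S.~Petrovic, Beyond hyperinvariance for
compact operators, {\it J. Funct. Anal.} {\bf219} (2005), 93--108.

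\bibitem{loz} G.~Ya.~Lozanovskii, On some Banach lattices,
{\it Siberian Math. J.} {\bf10} (1969), 419--431.

\bibitem{p1} S.~Petrovic, On the extended eigenvalues of some Volterra
operators, {\it Integral Equations Operator Theory} {\bf57} (2007),
593--598.

\bibitem{p2} S.~Petrovic, Spectral radius algebras and $C_0$
contractions, {\it Proc. Amer. Math. Soc.} {\bf136} (2008), 4283--4288.

\bibitem{pie} A.~Pietsch, {\it Eigenvalues and $s$-Numbers}, Cambridge
University Press, 1987.

\bibitem{sh} S.~Shkarin, Compact operators without extended
eigenvalues, {\it J. Math. Anal. Appl.} {\bf332} (2007), 455--462;
arXiv:1209.1460.

\end{thebibliography}

\end{document}
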